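\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\A}{{\mathcal A}_{A_n}}
\newcommand{\X}{{\mathcal X}_{A_n}}
\newcommand{\I}{{\mathbb I}}
\newcommand{\IA}{{\mathbb I}_{\mathcal A}}
\newcommand{\F}{{\mathcal F}}

\begin{document}

\title{Splitting Stasheff polytopes and products in the\\
canonical basis of type $A_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Shen's theorem that supports of products in the
canonical basis of the cluster $\mathcal X$-variety of type $A_n$ are Stasheff
polytopes. We show that each Pl\"ucker relation splits the set of integral
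points of such a polytope into a union of two smaller sets of the same kind.
The theorem follows by resolving crossings in an arbitrary order.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $(\X,\A)$ be the cluster ensemble of type $A_n$ \cite{FG1}. Fock and
Goncharov \cite{FG2} constructed a canonical basis $\{\IA(x)\}$ of the ring of
regular functions on $\X$, indexed by the integral tropical points
$x\in\A(\Z^t)$. Any $x_1,\dots,x_m\in\A(\Z^t)$ thus determine an expansion
\begin{equation}\label{product}
\IA(x_1)\cdots\IA(x_m)=\sum_{x\in\A(\Z^t)}c(x_1,\dots,x_m;x)\,\IA(x),
\end{equation}
whose \emph{support} consists of the points $x$ with nonzero coefficient. Shen
described it by means of the tropicalized cluster variables $A^t_\alpha$. Here
$\alpha$ runs over the almost positive roots, or equivalently over the diagonals
of an $(n+3)$-gon.

\begin{theorem}[{\cite[Theorem 1.1]{S}}]\label{main}
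The expansion \eqref{product} has support
\begin{equation}\label{support}
\Big\{x\in\A(\Z^t)~\Big|~A^t_\alpha(x)\le\sum_{r=1}^mA^t_\alpha(x_r)
\text{ for all }\alpha\Big\}.
\end{equation}
This set is the Minkowski sum of $x_1,\dots,x_m$, and it is a Stasheff polytope
in $\A(\Z^t)$.
\end{theorem}

The purpose of this paper is to give a simpler proof. The product
\eqref{product} is a monomial $\I(G)$ in Pl\"ucker coordinates, recorded by a
weighted graph $G$ on the polygon. The set \eqref{support} depends only on $G$;
call it $P(G)$. Two crossing diagonals of $G$ can be resolved in two ways, and
the Pl\"ucker relation reads $\I(G)=\I(G')+\I(G'')$. We prove directly that, for
\emph{every} crossing,
\begin{equation}\label{idea}
P(G)=P(G')\cup P(G'').
\end{equation}
The reason is that a point of $P(G)$ missing from both smaller sets would violate
one tropical Pl\"ucker relation. Hence the support of $\I(G)$ and the set $P(G)$
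obey the same recursion. They agree when $G$ has no crossings, so they always
agree.

\vskip 2mm

The proof in \cite{S} goes through a comparison theorem for two arbitrary
weighted graphs \cite[Theorem 2.10]{S}. There one cancels their common part,
compares their shortest segments, locates a suitable crossing by a sequence of
extremal choices, and verifies that one particular resolution preserves a family
of inequalities. Formula \eqref{idea} replaces all of these steps. It is a
consequence of Shen's results after the fact; what we add is its direct proof and
its use as the induction step.

The language of weighted graphs and their cuts is taken from \cite{FG2,S}, and the
easy inclusion $\supseteq$ in \eqref{idea} is in the proof of
\cite[Theorem 2.13]{S}. Our treatment of faces (Lemma~\ref{faces}) rearranges
Shen's argument for \cite[Theorems 2.4 and 2.7]{S}. The four-point inequality
\eqref{ineq} is known elsewhere as Kalmanson's condition \cite{K}. Deriving a
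contradiction from two crossing tight cuts is a familiar device in the theory of
edge-disjoint paths, where the Okamura--Seymour theorem \cite{OS} is a close
relative of Theorem~\ref{main}; see \cite[Chapter 74]{Sch}. For non-nesting
perfect matchings, supports of Pl\"ucker expansions were determined by Im and Zhu
\cite{IZ}. None of these results is assumed below. We quote only the descriptions
of the canonical bases, which give the statement of Theorem~\ref{main} its
meaning.

\vskip 2mm

The rest of this section fixes the definitions. Section~\ref{sec2} proves a
four-point identity for cuts and draws two consequences. Section~\ref{sec3} proves
\eqref{idea} and Theorem~\ref{main}.

\subsection{Tropical points and Stasheff polytopes}\label{sec11}

Fix $n\ge1$ and a convex polygon whose vertices are the elements of $\Z/(n+3)$ in
clockwise order. A \emph{segment} $\{ij\}$ joins two distinct vertices. It is an
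\emph{edge} if $j=i\pm1$ and a \emph{diagonal} otherwise. Two diagonals
\emph{cross} if they are distinct and meet inside the polygon. Vertices said to be
\emph{in cyclic order} are distinct and listed clockwise.

The charts of $\A$ correspond to triangulations. They are glued by the Pl\"ucker
relations, with the edge variables set to $1$. So an integral (respectively real)
tropical point $x$ amounts to a family of integers (respectively real numbers)
$x_{ij}=x_{ji}=A^t_{ij}(x)$ that vanishes on edges and satisfies
\begin{equation}\label{trop}
x_{ik}+x_{jl}=\max\{x_{ij}+x_{kl},\ x_{jk}+x_{li}\}
\qquad\text{for $i,j,k,l$ in cyclic order.}
\end{equation}
Inequalities between families indexed by segments are understood entry by entry.

Let $c=(c_{ij})$ be a real family vanishing on edges. For a set $T$ of pairwise
non-crossing diagonals, put
\[
\F_c^T=\Big\{x\in\A(\R^t)~\Big|~
\begin{array}{l}
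x_\alpha=c_\alpha\text{ for all }\alpha\in T,\\
x_\alpha\le c_\alpha\text{ for all $\alpha$ crossing no member of }T
\end{array}\Big\}.
\]
In particular $\F_c^\emptyset=\{x\mid x\le c\}$.

\begin{definition}[{\cite[Section 1.3]{S}}]\label{defst}
If $\F_c^{T_2}\subseteq\F_c^{T_1}$ whenever $T_1\subseteq T_2$, then
$\F_c^\emptyset$ is a Stasheff polytope, and its integral points form a Stasheff
polytope in $\A(\Z^t)$.
\end{definition}

The \emph{Minkowski sum} of $x_1,\dots,x_m$ is cut out by the inequalities
$F^t(x)\le\sum_rF^t(x_r)$, one for each indecomposable universally positive
Laurent polynomial $F$ on $\A$. These $F$ are exactly the cluster monomials
\cite[Theorem 1.1]{C}. Every $A^t_\alpha$ is therefore among the $F^t$, and every
$F^t$ is a non-negative combination of the $A^t_\alpha$. So the Minkowski sum is
the set \eqref{support}.

\subsection{Weighted graphs and the canonical basis}\label{sec12}

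\begin{definition}
A balanced graph $G$ assigns an integer weight $w_{pq}=w_{qp}$ to each segment, so
that diagonals have non-negative weight and the weights at each vertex add up to
zero. It is a lamination if no two diagonals of positive weight cross.
\end{definition}

Write $(i,j]$ for the arc $\{i+1,\dots,j\}$. For disjoint sets of vertices $B,B'$,
write $w(B,B')$ for the total weight of the segments from $B$ to $B'$. The
\emph{cut} $\{ij\}$ is the division of the vertices into $(i,j]$ and $(j,i]$, and
the \emph{cut numbers} of $G$ are
\begin{equation}\label{cut}
c_{ij}(G):=\tfrac12\,w\big((i,j],(j,i]\big)=-\sum_{\{pq\}\subseteq(i,j]}w_{pq}.
\end{equation}
The second equality comes from adding the balancing conditions at the vertices of
$(i,j]$. Thus $c(G)$ is a symmetric family of integers, vanishes on edges, and is
additive in $G$.

Let $A_{pq}=A_{qp}$, $1\le p<q\le n+3$, be the maximal minors of a generic
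$2\times(n+3)$ matrix. They satisfy
\begin{equation}\label{plucker}
A_{pr}A_{qs}=A_{pq}A_{rs}+A_{qr}A_{sp}
\qquad\text{for $p,q,r,s$ in cyclic order.}
\end{equation}
For a balanced graph $G$, the monomial
\[
\I(G):=\prod_{\{pq\}}A_{pq}^{w_{pq}}
\]
depends only on the configuration of $n+3$ points of $\mathbb P^1$ given by the
columns, so it is a rational function on $\X$. The map $L\mapsto c(L)$ identifies
laminations with $\A(\Z^t)$; we reprove this in Lemma~\ref{lam}. The canonical
basis of \cite{FG2} is then given by
\[
\IA(c(L)):=\I(L),\qquad L\text{ a lamination}.
\]
Of the fact that these functions form a basis, we use only their linear
independence.

\section{Cut numbers of balanced graphs}\label{sec2}

\subsection{A four-point identity}

\begin{lemma}\label{four}
Let $G$ be a balanced graph and $c=c(G)$. Let $i,j,k,l$ be in cyclic order, and put
$B_1=(i,j]$, $B_2=(j,k]$, $B_3=(k,l]$, $B_4=(l,i]$. Then
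\begin{equation}\label{ident}
c_{ik}+c_{jl}=c_{jk}+c_{li}+w(B_1,B_3)=c_{ij}+c_{kl}+w(B_2,B_4).
\end{equation}
Consequently
\begin{equation}\label{ineq}
c_{ik}+c_{jl}\ge\max\{c_{ij}+c_{kl},\ c_{jk}+c_{li}\},
\end{equation}
and the inequality is strict exactly when $G$ has a diagonal of positive weight from
$B_1$ to $B_3$ and another from $B_2$ to $B_4$. In particular, $c(G)$ is a tropical
point if and only if $G$ is a lamination.
\end{lemma}

\begin{proof}
By \eqref{cut}, the numbers $-c_{ik}$, $-c_{jl}$, $-c_{jk}$, $-c_{li}$ are the total
weights inside $B_1\cup B_2$, $B_2\cup B_3$, $B_2$, $B_1\cup B_2\cup B_3$
respectively. Inclusion--exclusion gives the first equality in \eqref{ident}, and
rotating $i,j,k,l$ gives the second. A segment between opposite arcs is a diagonal,
so its weight is non-negative. This proves \eqref{ineq} and the criterion for
strictness. Finally, any diagonal from $B_1$ to $B_3$ crosses any diagonal from
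$B_2$ to $B_4$, and every crossing pair arises in this way: take $i,j,k,l$ to be its
endpoints.
\end{proof}

\subsection{Laminations and faces}

\begin{lemma}\label{lam}
The map $L\mapsto c(L)$ is a bijection from laminations to $\A(\Z^t)$. Moreover, if
$x,y\in\A(\Z^t)$ and $x\le y$, then $x=y$.
\end{lemma}

\begin{proof}
Let $L$ be a lamination and $c=c(L)$. For a diagonal $\{pq\}$, apply \eqref{ident}
and then \eqref{trop} to the vertices $p-1,p,q-1,q$. This gives
\[
w_{pq}=c_{p-1,q-1}+c_{pq}-c_{p,q-1}-c_{p-1,q}
=\max\{0,\ -c_{p,q-1}-c_{p-1,q}\}.
\]
For an edge, \eqref{cut} gives $w_{p,p+1}=-c_{p-1,p+1}$. So if $L,L'$ are
laminations with $c(L)\le c(L')$, every weight of $L$ is at least the corresponding
weight of $L'$. Both have total weight zero, hence $L=L'$.

Both assertions now follow once the map is shown to be onto. We use the inversion
formula of \cite[Lemma 3.10]{S}. Given $x\in\A(\Z^t)$, put $x_{pp}=0$ and
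\[
w_{pq}:=x_{p-1,q-1}+x_{pq}-x_{p,q-1}-x_{p-1,q}.
\]
This is symmetric, vanishes for $p=q$, and is non-negative on diagonals by
\eqref{trop}. The sums $\sum_qw_{pq}$ and $w((i,j],(j,i])$ telescope to $0$ and
$2x_{ij}$ respectively. We obtain a balanced graph with cut numbers $x$, and it is a
lamination by Lemma~\ref{four}.
\end{proof}

\begin{lemma}\label{faces}
If $G$ is a balanced graph and $c=c(G)$, then $\F_c^\emptyset$ is a Stasheff
polytope.
\end{lemma}

\begin{proof}
It suffices to show that each $x\in\F_c^T$ satisfies $x\le c$. Indeed, $\F_c^T$ is
then the subset of $\F_c^\emptyset$ on which $x_\alpha=c_\alpha$ for all
$\alpha\in T$, and this subset shrinks as $T$ grows.

We prove $x_{jl}\le c_{jl}$ by induction on the number of members of $T$ crossing
$\{jl\}$. If there are none, it holds by definition. Otherwise let $\{ik\}\in T$
cross $\{jl\}$, with $i,j,k,l$ in cyclic order. A member of $T$ that crosses a side
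of the quadrilateral $ijkl$ must cross $\{jl\}$, because it cannot cross $\{ik\}$.
Since $\{ik\}$ crosses no side, the induction hypothesis applies to all four sides.
By \eqref{trop}, \eqref{ineq} and $x_{ik}=c_{ik}$,
\[
x_{jl}=\max\{x_{ij}+x_{kl},\ x_{jk}+x_{li}\}-x_{ik}
\le\max\{c_{ij}+c_{kl},\ c_{jk}+c_{li}\}-c_{ik}\le c_{jl}.\qedhere
\]
\end{proof}

\section{Supports of products}\label{sec3}

\subsection{Resolving a crossing}

For a balanced graph $G$, set
\[
P(G):=\{x\in\A(\Z^t)\mid x\le c(G)\}.
\]
Suppose that $p,q,r,s$ are in cyclic order and that $\{pr\}$ and $\{qs\}$ have
positive weight in $G$. The two \emph{resolutions} of this crossing are the balanced
graphs
\[
G'=G-\{pr\}-\{qs\}+\{pq\}+\{rs\},\qquad
G''=G-\{pr\}-\{qs\}+\{qr\}+\{sp\}.
\]
By \eqref{plucker}, $\I(G)=\I(G')+\I(G'')$.

Consider how a cut divides the four vertices $p,q,r,s$. If at least three lie on one
side, the cut has the same number for $G$, $G'$ and $G''$. Otherwise it divides them
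as $pq|rs$ or as $qr|sp$, and it severs both $\{pr\}$ and $\{qs\}$. It then severs
both new segments of one resolution and neither new segment of the other. Hence
\begin{equation}\label{drop}
\begin{aligned}
c(G')&\text{ is $c(G)$ lowered by $1$ on the cuts of type } pq|rs,\\
c(G'')&\text{ is $c(G)$ lowered by $1$ on the cuts of type } qr|sp.
\end{aligned}
\end{equation}
Both types occur: the cuts $\{qs\}$ and $\{pr\}$ are examples.

\begin{proposition}\label{split}
We have $P(G)=P(G')\cup P(G'')$.
\end{proposition}

\begin{proof}
The inclusion $\supseteq$ follows from \eqref{drop}. Put $c=c(G)$, and suppose that
$x\in P(G)$ lies in neither $P(G')$ nor $P(G'')$. As $x$ and $c$ are integral,
\eqref{drop} provides a cut $\{ik\}$ of type $qr|sp$ and a cut $\{jl\}$ of type
$pq|rs$ with
\[
x_{ik}=c_{ik},\qquad x_{jl}=c_{jl}.
\]
We may name their ends so that $(i,k]$ contains $q,r$ and $(j,l]$ contains $r,s$.
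Then $i,j,k,l$ are in cyclic order, and the arcs $(i,j]$, $(j,k]$, $(k,l]$, $(l,i]$
contain $q,r,s,p$ respectively. The diagonals $\{qs\}$ and $\{pr\}$ therefore make
\eqref{ineq} strict, and
\[
x_{ik}+x_{jl}=c_{ik}+c_{jl}
>\max\{c_{ij}+c_{kl},\ c_{jk}+c_{li}\}
\ge\max\{x_{ij}+x_{kl},\ x_{jk}+x_{li}\}.
\]
This contradicts \eqref{trop}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\begin{theorem}\label{graph}
For every balanced graph $G$ there are positive integers $m_x$ such that
\[
\I(G)=\sum_{x\in P(G)}m_x\,\IA(x).
\]
\end{theorem}

\begin{proof}
We use induction on the integer $|G|:=\sum c_{ik}(G)$, summed over all diagonals. It
is non-negative: \eqref{ineq} for $i,i+1,k,k+1$ gives $c_{ik}+c_{i+1,k+1}\ge0$ for
each diagonal $\{ik\}$, and these inequalities add up to $2|G|\ge0$.

If $G$ is a lamination, then $\I(G)=\IA(c(G))$, and $P(G)=\{c(G)\}$ by
Lemma~\ref{lam}. If not, resolve any crossing. By \eqref{drop}, both $|G'|$ and
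$|G''|$ are less than $|G|$, so the theorem holds for $G'$ and $G''$. Adding the two
expansions expresses $\I(G)$ with positive integer coefficients on
$P(G')\cup P(G'')$. This union is $P(G)$ by Proposition~\ref{split}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $L_r$ be the lamination with $c(L_r)=x_r$, and let $G=L_1+\dots+L_m$. Then $G$ is
balanced, $\I(G)$ is the product \eqref{product}, and
$c_\alpha(G)=\sum_rA^t_\alpha(x_r)$ for all $\alpha$. Thus $P(G)$ is the set
\eqref{support}. It is the support of the product by Theorem~\ref{graph} and the
linear independence of the $\IA(x)$. It is the Minkowski sum of the $x_r$ by
Section~\ref{sec11}, and a Stasheff polytope by Lemma~\ref{faces}.
\end{proof}

\subsection{An example and further remarks}

{\bf Example.} Let $n=2$, and list coordinates in the order $13,24,35,41,52$. The
laminations $\{13\}+\{45\}-\{34\}-\{51\}$ and $\{24\}+\{51\}-\{45\}-\{12\}$ add up to
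\[
G=\{13\}+\{24\}-\{12\}-\{34\},\qquad c(G)=(0,1,0,0,1).
\]
The cuts of type $12|34$ are $\{24\}$ and $\{52\}$, and the only cut of type $23|41$
is $\{13\}$. So $c(G')=(0,0,0,0,0)$ and $c(G'')=(-1,1,0,0,1)$. Both resolutions are
laminations, and $P(G)$ consists of these two points, in agreement with
\[
\frac{A_{13}A_{24}}{A_{12}A_{34}}=1+\frac{A_{23}A_{41}}{A_{12}A_{34}}.
\]

{\bf Remark.} The proof of Proposition~\ref{split} depends on $x$ satisfying the
\emph{equality} \eqref{trop}. An arbitrary balanced graph satisfies only the
inequality \eqref{ineq}. For this reason our argument does not reprove the
coefficientwise comparison of two monomials in \cite[Theorem 2.10]{S}. It shows that
Theorem~\ref{main} does not need that comparison.

\end{document}
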